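\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eqd}{\stackrel{d}{=}}
\newcommand{\tod}{\stackrel{d}{\rightarrow}}
\DeclareMathOperator{\cov}{Cov}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{Linear Regression With Unmatched Data:\\ An Elementary Proof of Asymptotic Normality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Consider a linear model with known noise distribution that is observed only through two independent samples, one of responses and one of covariates. Using empirical process theory, Azadkia and Balabdaoui showed that their deconvolution least squares estimator is asymptotically normal when the regression vector is identifiable. We give a short proof that rests on the law of large numbers, the central limit theorem in $\RR^d$, Slutsky's lemma and three second-moment bounds. It needs no entropy estimate, no preliminary rate of convergence and no functional limit theorem. Existence and consistency of the estimator are proved along the way. The hypotheses are also weaker than the original ones, since the noise density only has to be bounded and Lipschitz.
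\end{abstract}

\section{Introduction}
Consider a response $Y\in\RR$ and a covariate $X\in\RR^d$ related by
\begin{equation}\label{model}
Y\eqd\beta_0^TX+\epsilon,
\end{equation}
where $\epsilon$ is independent of $X$ and has a known distribution. In \emph{unmatched} regression, $\beta_0$ has to be estimated from a sample of responses and a separate sample of covariates. No pair $(X,Y)$ is ever seen, so all the information lies in the two marginal distributions.

The analogous problem for a monotone function of one covariate was treated by deconvolution in \citet{CS16}, \citet{RW19} and \citet{BDD21}. For the model \eqref{model}, \citet{AB24} introduced the deconvolution least squares estimator (DLSE). Their main theorem states that it is asymptotically normal at the rate $n^{-1/2}$ when $\beta_0$ is identifiable. The proof has three stages. Consistency comes from uniform convergence of the criterion over $\RR^d$, which is obtained from bracketing and Vapnik--Chervonenkis (VC) bounds. The rate comes from Theorem~3.2.5 of \citet{VW96}, whose conditions are checked with maximal inequalities, an entropy bound for VC-hull classes and a second-order expansion of the population criterion. The limit law comes from weak convergence of the localized criterion as a process.

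We know of no other proof of this limit law. The closest later work is \citet[Theorems 1 and 2]{BDD26}. There the authors drop identifiability and show, again with empirical processes, that the distance from the DLSE to the set of true regression vectors is $o_\PP(1)$. Under further conditions it is $O_\PP(n^{-1/2})$, and these conditions no longer include the piecewise monotonicity of the noise density assumed in \citet{AB24}. In \citet{BC26}, asymptotic normality is proved for a likelihood estimator that also uses matched data, by a score expansion and empirical process bounds. Identifiability itself is studied in \citet{BSS25}.

\medskip\noindent\textbf{Our Contribution:} We prove the theorem of \citet{AB24} from first principles and under weaker assumptions. The main simplification is that the criterion is never compared with its population version. For consistency, we observe that a small value of the criterion forces the fitted distribution to converge weakly to that of $Y$, and Slutsky's lemma then locates the estimator. For the limit law, we write the first-order condition as an exact linear equation for $\sqrt n(\hat\beta_n-\beta_0)$. Its coefficients are controlled by second moments computed at the single point $\beta_0$, and the rate and the limit come out together.

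The individual devices are classical, and what we add is their combination in this problem. The DLSE is a minimum distance estimator, with a criterion of the kind used for mixtures by \citet{CB68}. Deducing strong consistency of such estimators from identifiability goes back to \citet{W57}. Their limit theory by linearization is developed in \citet{B77}, \citet{P80} and \citet{M84}. Our rescaling step is the one in Khinchin's convergence of types theorem, applied to a resampled linear predictor that also appears in \citet{BDD26}. Expanding only the residual in a first-order condition is the usual argument for the generalized method of moments \citep{H82}. The bound on a degenerate double sum follows \citet{H48}. No result of these works is used in the proofs.

\medskip\noindent\textbf{Outline of the paper:} Section~\ref{method} defines the estimator, Section~\ref{main} states the results and Section~\ref{disc} comments on their scope. Appendix~\ref{proofs} contains the proofs. The whole proof of the main theorem is in Sections~\ref{pfcons}--\ref{pfclt}.

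\section{Methodology}\label{method}
We observe i.i.d.\ copies $Y_1,\dots,Y_n$ of $Y$ and, independently of them, i.i.d.\ copies $X_1,\dots,X_n$ of $X$. Write $F^T$ for the distribution function of a random variable $T$. We abbreviate $F^Y$ to $F$ and let $F_n$ be the empirical distribution function of the responses. For $\beta\in\RR^d$, the distribution function of $\beta^TX+\epsilon$ has the unbiased estimate
\[
C_{n,\beta}(y)=\frac1n\sum_{i=1}^nF^\epsilon(y-\beta^TX_i).
\]
The criterion of \citet{AB24} is
\[
\DD_n(\beta)=\int(F_n-C_{n,\beta})^2\,dF_n .
\]
Let $\cB_n$ be its set of minimizers over $\RR^d$. A DLSE is any random vector $\hat\beta_n$ that lies in $\cB_n$ whenever this set is non-empty.

\section{Main Result}\label{main}
\noindent\textbf{Notation and Definition.} We write $\|\cdot\|$ for the Euclidean norm of a vector and the operator norm of a matrix. For a scalar or vector function $g$ on $\RR$, put $\|g\|_n^2=\int\|g\|^2\,dF_n$. Let
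\[
\cB_0=\{\beta\in\RR^d:\ Y\eqd\beta^TX+\epsilon\}.
\]
As in \citet{AB24}, identifiability means that the model holds for one vector only, that is, $\cB_0=\{\beta_0\}$. Put $Z=\beta_0^TX$. When $\epsilon$ has a bounded density $f^\epsilon$ and $\EE\|X\|<\infty$, define
\[
S(y)=\EE[Xf^\epsilon(y-Z)],\qquad U=\int SS^T\,dF,
\]
and
\[
\psi_1(t)=\int\one\{t\le y\}S(y)\,dF(y),\qquad
\psi_2(z)=\int F^\epsilon(y-z)S(y)\,dF(y).
\]

\subsection{The Deconvolution Least Squares Estimator}
We begin with existence and strong consistency.

\begin{proposition}\label{cons}
Suppose that $F^\epsilon$ is continuous and $\cB_0$ is bounded. Then, with probability one, $\cB_n$ is non-empty for all large $n$ and $\sup_{\beta\in\cB_n}\dist(\beta,\cB_0)\to0$. In particular, if $\cB_0=\{\beta_0\}$, then $\hat\beta_n\to\beta_0$ almost surely.
\end{proposition}

The distribution of $X$ may have atoms or charge hyperplanes. If some norm equals a constant $c$ on $\cB_0$, the proposition shows that the same norm of $\hat\beta_n$ tends to $c$. This recovers the norm consistency theorem of \citet{AB24} without its assumption that $\hat\beta_n=O_\PP(1)$. We now state the main theorem.

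\begin{theorem}\label{clt}
Suppose that, for some $M>0$, the noise has a density with $f^\epsilon\le M$ and $|f^\epsilon(s)-f^\epsilon(t)|\le M|s-t|$ for all $s,t\in\RR$. Suppose also that $\EE\|X\|^2<\infty$, that $U$ is positive definite and that $\cB_0=\{\beta_0\}$. Then
\begin{equation}\label{linear}
\sqrt n(\hat\beta_n-\beta_0)=-U^{-1}\frac1{\sqrt n}\sum_{i=1}^n\big(\psi_1(Y_i)-\psi_2(\beta_0^TX_i)\big)+o_\PP(1)\ \tod\ U^{-1}\VV,
\end{equation}
where, for independent standard Brownian bridges $\BB_1$ and $\BB_2$,
\[
\VV=-\int\Big(\BB_1(F(y))-\int\BB_2(F^Z(z))f^\epsilon(y-z)\,dz\Big)S(y)\,dF(y).
\]
The limit law is $\mathcal N(0,U^{-1}\EE[\VV\VV^T]U^{-1})$, and $\EE[\VV\VV^T]=\cov\psi_1(Y)+\cov\psi_2(Z)$.
\end{theorem}

\citet{AB24} obtain the same limit under the same conditions on $\EE\|X\|^2$, $U$ and $\cB_0$, for a density that is continuously differentiable and piecewise monotone, with $f^\epsilon\le M$ and $|(f^\epsilon)'|\le M$. Such a density is $M$-Lipschitz, so Theorem~\ref{clt} contains their theorem. It also covers the Laplace density, which is not differentiable at zero.

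\subsection{Two Remarks on the Assumptions}
Neither remark below is needed for Theorem~\ref{clt}. The first removes the convention, shared with \citet{AB24}, that the two samples have the same size.

\begin{remark}\label{sizes}
Suppose there are $n_Y$ responses and $n_X$ covariates, with $n=\min(n_X,n_Y)\to\infty$, $n/n_Y\to a$ and $n/n_X\to b$. Under the assumptions of Theorem~\ref{clt},
\[
\sqrt n(\hat\beta_n-\beta_0)\tod\mathcal N\big(0,\ U^{-1}\{a\cov\psi_1(Y)+b\cov\psi_2(Z)\}U^{-1}\big).
\]
\end{remark}

The second concerns identifiability. \citet{AB24} define and use $\cB_0$ as we do, but they also write it as $\cB_0'=\{\beta:\beta^TX\eqd\beta_0^TX\}$. The two sets agree when the characteristic function of $\epsilon$ vanishes on no interval \citep[Lemma~1]{BSS25}. In general, it is $\cB_0$ that must be used.

\begin{remark}\label{ident}
Theorem~\ref{clt} becomes false if $\cB_0$ is replaced by $\cB_0'$, even for a unimodal noise density with a bounded continuous derivative.
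\end{remark}

\section{Discussion and Future Research Directions}\label{disc}
Two elementary properties of $C_{n,\beta}$ do the work that was previously done by entropy bounds. It is monotone in $y$, which settles the global question of consistency. Its gradient is Lipschitz in $\beta$, with a constant that is a sample mean, which reduces the local question to calculations at $\beta_0$. Global minimality is used only for consistency. Hence \eqref{linear} holds for every consistent sequence of stationary points of $\DD_n$, which is useful because the criterion is not convex.

The argument does not cover a singular $U$, a discontinuous noise density, or the limit law when $\cB_0$ has several elements. In the last case one would also have to describe which element of $\cB_0$ the estimator selects.

\appendix
\section{Supplementary Material}\label{proofs}
We use the strong law of large numbers, the central limit theorem for i.i.d.\ vectors, and Slutsky's lemma together with the continuous mapping theorem. We also use that distribution functions which converge to a distribution function at all rational points converge weakly, and that on $\RR$ the convergence is uniform if the limit is continuous (P\'olya's theorem).

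\subsection{Proof of Proposition~\ref{cons}}\label{pfcons}
\begin{proof}
Since $F^\epsilon$ is continuous, so is $F$. Apply the strong law at rational points. With probability one, the empirical distribution of the covariates converges weakly to the law of $X$, and both $F_n$ and $C_{n,\beta_0}$ converge uniformly to $F$. Fix such a realization of the data. Then $\DD_n(\beta_0)\to0$. Take any sequence
\[
\beta_n\in L_n:=\{\beta:\DD_n(\beta)\le\DD_n(\beta_0)\},
\]
and put $G_n=C_{n,\beta_n}$.

For $s<t$, restrict the integral defining $\DD_n$ to $(s,t]$. Since $F_n$ and $G_n$ are non-decreasing,
\[
\big(F_n(t)-F_n(s)\big)\max\big\{G_n(s)-F_n(t),\ F_n(s)-G_n(t),\ 0\big\}^2\le\DD_n(\beta_n)\to0 .
\]
Thus $\limsup G_n(s)\le F(t)$ and $\liminf G_n(t)\ge F(s)$ whenever $F(s)<F(t)$. As $F$ takes every value in $(0,1)$ and $0\le G_n\le1$, it follows that $G_n\to F$ pointwise. Now let $X_n^*$ be drawn uniformly from the fixed list $X_1,\dots,X_n$, independently of $\epsilon$. Then $G_n$ is the distribution function of $\beta_n^TX_n^*+\epsilon$, so
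\begin{equation}\label{weak}
\beta_n^TX_n^*+\epsilon\tod Y,\qquad\text{while}\qquad(X_n^*,\epsilon)\tod(X,\epsilon).
\end{equation}

If $(\beta_n)$ were unbounded, then along a subsequence $\|\beta_n\|\to\infty$ and $\beta_n/\|\beta_n\|\to u\ne0$. By \eqref{weak} and Slutsky's lemma, $(\beta_n^TX_n^*+\epsilon)/\|\beta_n\|$ would converge in distribution both to $0$ and to $u^TX$. Then $u^TX=0$ almost surely, and the bounded set $\cB_0$ would contain the line $\beta_0+\RR u$. So $(\beta_n)$ is bounded. By \eqref{weak} again, each of its limit points $\beta$ satisfies $\beta^TX+\epsilon\eqd Y$. Hence $\dist(\beta_n,\cB_0)\to0$.

The sequence was arbitrary, so $\sup_{\beta\in L_n}\dist(\beta,\cB_0)\to0$. In particular, the non-empty closed set $L_n$ is compact for large $n$. The continuous function $\DD_n$ then attains its global minimum, and $\cB_n\subset L_n$.
\end{proof}

\subsection{Auxiliary Result for the Proof of Theorem~\ref{clt}}\label{pflem}
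Assume the conditions of Theorem~\ref{clt} and put $K=M(\EE\|X\|^2)^{1/2}$, so that $\|S(y)\|\le K$ for all $y$. Define
\begin{align*}
S_{n,\beta}(y)&=-\nabla_\beta C_{n,\beta}(y)=\frac1n\sum_{i=1}^nX_if^\epsilon(y-\beta^TX_i),\\
\xi_i(y)&=\one\{Y_i\le y\}-F^\epsilon(y-\beta_0^TX_i),\\
W_n&=\sqrt n(F_n-C_{n,\beta_0})=\frac1{\sqrt n}\sum_{i=1}^n\xi_i .
\end{align*}
The pairs $(X_i,Y_i)$, formed simply by index, are i.i.d., and $\xi_i$ depends only on the $i$th pair. We have $|\xi_i|\le1$, and \eqref{model} says that $\EE\xi_i(y)=0$ for every $y$. Therefore the vectors
\[
\zeta_i=\int\xi_iS\,dF=\psi_1(Y_i)-\psi_2(\beta_0^TX_i)
\]
are i.i.d.\ and centred, with $\|\zeta_i\|\le K$.

\begin{lemma}\label{moments}
For every $n\ge1$,
\[
\text{\rm(a)}\ \ \EE\|S_{n,\beta_0}-S\|_n^2\le\frac{K^2}n,\qquad
\text{\rm(b)}\ \ \EE\|W_n\|_n^2\le1,\qquad
\text{\rm(c)}\ \ \EE\Big\|\int W_nS\,d(F_n-F)\Big\|^2\le\frac{12K^2}n .
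\]
\end{lemma}

\begin{proof}
(a) For fixed $y$, $S_{n,\beta_0}(y)$ is an average of $n$ i.i.d.\ vectors with mean $S(y)$ and second moment at most $K^2$. So $\EE\|S_{n,\beta_0}(y)-S(y)\|^2\le K^2/n$. The two samples are independent, so we may set $y=Y_j$ and average over $j$.

(b) We have $\|W_n\|_n^2=n^{-2}\sum_{i,k,j}\xi_i(Y_j)\xi_k(Y_j)$. If $i\ne k$, one of these two indices differs from $j$, and integrating over the pair with that index gives zero. Each of the remaining $n^2$ terms is at most $1$.

(c) The integral equals $n^{-3/2}\sum_{i,j}h_{ij}$, where $h_{ij}=\xi_i(Y_j)S(Y_j)-\zeta_i$ and $\|h_{ij}\|\le2K$. Let $i\ne j$. Integrating $h_{ij}$ over the $i$th pair alone gives zero, because $\xi_i(y)$ and $\zeta_i$ are centred. Integrating over the $j$th pair alone also gives zero, by the definition of $\zeta_i$. Hence $\EE[h_{ij}^Th_{kl}]=0$ whenever some value occurs exactly once among $i,j,k,l$. At most $3n^2$ quadruples remain, and each contributes at most $4K^2/n^3$.
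\end{proof}

\subsection{Proof of Theorem~\ref{clt}}\label{pfclt}
\begin{proof}
By Proposition~\ref{cons}, $\hat\beta_n\to\beta_0$ almost surely, and we may work on the event $\{\cB_n\ne\emptyset\}$, whose probability tends to one. Put
\[
\hat S_n=S_{n,\hat\beta_n},\qquad\bar S_n=\int_0^1S_{n,\beta_0+t(\hat\beta_n-\beta_0)}\,dt .
\]
The gradient of $\DD_n$ vanishes at $\hat\beta_n$, that is, $\int(F_n-C_{n,\hat\beta_n})\hat S_n\,dF_n=0$. By the fundamental theorem of calculus, $C_{n,\hat\beta_n}=C_{n,\beta_0}-\bar S_n^T(\hat\beta_n-\beta_0)$. Together these give the exact equation
\begin{equation}\label{normal}
\Big(\int\hat S_n\bar S_n^T\,dF_n\Big)\sqrt n(\hat\beta_n-\beta_0)=-\int W_n\hat S_n\,dF_n .
\end{equation}

Since $f^\epsilon$ is Lipschitz, $\|S_{n,\beta}(y)-S_{n,\beta_0}(y)\|\le M\|\beta-\beta_0\|\,n^{-1}\sum_i\|X_i\|^2$ for all $\beta$ and $y$. So both $\|\hat S_n-S\|_n$ and $\|\bar S_n-S\|_n$ are at most
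\[
\eta_n:=M\|\hat\beta_n-\beta_0\|\,\frac1n\sum_{i=1}^n\|X_i\|^2+\|S_{n,\beta_0}-S\|_n ,
\]
which is $o_\PP(1)$ by consistency, the law of large numbers and Lemma~\ref{moments}(a). The Cauchy--Schwarz inequality gives
\[
\Big\|\int(\hat S_n\bar S_n^T-SS^T)\,dF_n\Big\|\le2K\eta_n+\eta_n^2,\qquad
\Big\|\int W_n(\hat S_n-S)\,dF_n\Big\|\le\eta_n\|W_n\|_n .
\]
By the first bound and the law of large numbers, the matrix in \eqref{normal} tends in probability to $U$. By the second bound and Lemma~\ref{moments}(b) and (c),
\[
\int W_n\hat S_n\,dF_n=\int W_nS\,dF+o_\PP(1)=\frac1{\sqrt n}\sum_{i=1}^n\zeta_i+o_\PP(1)\ \tod\ \mathcal N(0,\cov\zeta_1),
\]
where the last step is the central limit theorem. As $U$ is invertible, \eqref{normal} yields the expansion in \eqref{linear} and the limit $\mathcal N(0,U^{-1}\cov(\zeta_1)U^{-1})$. Independence of $X_1$ and $Y_1$ gives $\cov\zeta_1=\cov\psi_1(Y)+\cov\psi_2(Z)$.

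It remains to check that $\VV\sim\mathcal N(0,\cov\zeta_1)$. The vector $\VV$ is centred Gaussian, being a bounded linear function of $(\BB_1,\BB_2)\in C[0,1]^2$. With $Z_1=\beta_0^TX_1$, we have $F^\epsilon(y-Z_1)=\int\one\{Z_1\le z\}f^\epsilon(y-z)\,dz$, and this has expectation $F(y)$. Hence
\[
\xi_1(y)=\big(\one\{Y_1\le y\}-F(y)\big)-\int\big(\one\{Z_1\le z\}-F^Z(z)\big)f^\epsilon(y-z)\,dz .
\]
The two centred indicator processes are independent and have the same covariance functions as $\BB_1\circ F$ and $\BB_2\circ F^Z$. The vector $\zeta_1$ is obtained from them by the same integrations that produce $-\VV$ from the bridges. By Fubini's theorem, $\cov\zeta_1=\EE[\VV\VV^T]$.
\end{proof}

\subsection{Proof of Remark~\ref{sizes}}
\begin{proof}
The proofs of Proposition~\ref{cons} and Lemma~\ref{moments}(a) are unchanged, the latter giving the bound $K^2/n_X$. Write $W_n=\sqrt n(A-B)$ with $A=F_{n_Y}-F$ and $B=C_{n_X,\beta_0}-F$. The proofs of (b) and (c), with $\xi_i(y)=\one\{Y_i\le y\}-F(y)$, give
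\[
\EE\|A\|_{n_Y}^2\le\frac1{n_Y},\qquad\EE\Big\|\int AS\,d(F_{n_Y}-F)\Big\|^2\le\frac{12K^2}{n_Y^2}.
\]
The function $B$ is independent of the responses and $\EE B(y)^2\le1/n_X$. Conditioning on the covariates gives
\[
\EE\|B\|_{n_Y}^2\le\frac1{n_X},\qquad\EE\Big\|\int BS\,d(F_{n_Y}-F)\Big\|^2\le\frac{K^2}{n_Xn_Y}.
\]
The argument of Section~\ref{pfclt} therefore yields $\sqrt n(\hat\beta_n-\beta_0)=-U^{-1}\sqrt n\int(A-B)S\,dF+o_\PP(1)$. Here $\int AS\,dF$ and $\int BS\,dF$ are the centred sample means of the $\psi_1(Y_i)$ and of the $\psi_2(\beta_0^TX_i)$. They are independent, and the central limit theorem finishes the proof.
\end{proof}

\subsection{Proof of Remark~\ref{ident}}
\begin{proof}
Let $d=1$ and let $g$ be the density proportional to $(\sin x/x)^6$. Its characteristic function $\phi$ is real and vanishes for $|t|\ge6$. Take $f^\epsilon(x)$ proportional to $\int_{|x|}^\infty sg(s)\,ds$. This density is positive, symmetric and unimodal with finite variance, and its derivative is a multiple of the bounded continuous function $xg(x)$. Its characteristic function is a multiple of $\phi'(t)/t$, so it also vanishes for $|t|\ge6$.

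Let $X$ have density $g(x)(1+\sin12x)$. Its characteristic function equals $\phi$ on $[-6,6]$, so $X+\epsilon\eqd-X+\epsilon$. Thus $\beta_0=1$ and $\beta_0=-1$ give the same distribution of the data. For either value, $\cB_0'=\{\beta_0\}$, because $0<\EE X^2<\infty$ and $X$ is not symmetric. Also $U>0$, because $Y$ has a positive density and $\int yS(y)\,dy=\beta_0\EE X^2\ne0$. The modified theorem would make $\hat\beta_n$ converge in probability to both $1$ and $-1$.
\end{proof}

\end{document}
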